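\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathcal{R}}
\def\SS{\mathcal{S}}
\def\QQ{\mathcal{Q}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\FFF{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\SL{\mathrm{SL}}
\def\Out{\mathrm{Out}}
\def\Aut{\mathrm{Aut}}

\title{Rigid Actions of Free Products without Outer Automorphisms:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.~Gaboriau proved that a non elementary free product has continuum many free ergodic actions with relative property (T), with prescribed restrictions to the free factors, and with no outer automorphism of the orbit equivalence relation. We give a short proof, whose only rigidity input is the Kazhdan--Margulis theorem on $\Z^2\rtimes\SL(2,\Z)$. The relations form a family indexed by $t\in[0,1]$, in which each point of a subset of positive measure is recognized by the time at which one of its edges appears. This forces automorphisms to be inner for generic $t$.
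\end{abstract}

\section{Introduction}

S.~Popa \cite{Pop06} introduced a notion of \textbf{relative property (T)} for probability measure preserving (p.m.p.) actions, modelled on the action of $\SL(2,\Z)$ on the torus, and asked which groups have a free ergodic action with this property. D.~Gaboriau \cite{Gab08} showed that all non-amenable free products do, that they have continuum many, and that the actions of the free factors can be specified in advance.

The same paper arranges that the orbit equivalence relation has no outer automorphism. Earlier relations of this kind, such as those in \cite{Gef96}, \cite{Fur05}, came from special groups. Popa and Vaes \cite{PV10a} had then treated the groups $\mathbf{F}_\infty*\Lambda$. They choose infinitely many generators one after the other, each freely independent from all the symmetries of the earlier stages, and then run through an almost disjoint family of sets of generators. The proof in \cite{Gab08} adapts this induction.

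We reprove both results of \cite{Gab08}, without any induction of this sort and without any theorem on uniqueness of Cartan subalgebras. Finite and infinite free factors are handled by the same argument.

\medskip

We first fix the terminology. Throughout, $(X,\mu)$ is a standard atomless probability space, $A=L^\infty(X,\mu)$, and \emph{relation} means countable p.m.p. Borel equivalence relation. The von Neumann algebra of a relation $\RR$ is denoted by $M(\RR)$ \cite{FM77}.

\begin{definition}[\cite{Pop06}]\label{def:T}
An ergodic relation $\RR$, or a free action that generates it, has \textbf{relative property (T)} if to each $\epsilon>0$ correspond a finite set $\mathcal J\subset M(\RR)$ and $\delta>0$ such that the following holds. Let $\xi$ be a unit vector in a Hilbert $M(\RR)$-bimodule, whose left and right vector states are $\delta$-close in norm to the trace, and such that $\|x\xi-\xi x\|<\delta$ for $x\in\mathcal J$. Then $\xi$ is $\epsilon$-close to a vector that commutes with $A$.
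\end{definition}

Two ergodic relations are \textbf{von Neumann stably equivalent} if the factor of one is isomorphic to an amplification of the factor of the other. We write $\Out(\RR)$ for the automorphism group of $\RR$ modulo its full group, and $\FFF(\RR)$ for its fundamental group. A free product of at least two non-trivial groups is \textbf{non elementary} unless it is $\Z/2\Z*\Z/2\Z$.

\begin{theorem}\label{th:groups}
Let $\Gamma=\mathop{*}_{i\in I}\Gamma_i$ be a countable non elementary free product, and let a free p.m.p. action $\sigma_i$ of each $\Gamma_i$ on $(X,\mu)$ be given. There are continuum many free ergodic p.m.p. actions $\alpha$ of $\Gamma$, pairwise von Neumann stably inequivalent, such that $\alpha$ has relative property (T), $\alpha|\Gamma_i$ is conjugate to $\sigma_i$ for all $i$, and $\Out(\RR_\alpha)=\FFF(\RR_\alpha)=\{1\}$.
\end{theorem}

This contains Theorems 1.3, 1.7 and 1.8 of \cite{Gab08}. As there, it comes from statements about relations. Call a countable family $(\SS_i)_{i\in I}$ of relations, $|I|\geq2$, \textbf{admissible} if there are integers $p_i\geq 2$, not both equal to $2$ when $|I|=2$, such that $p_i$ divides the cardinality of almost every class of $\SS_i$. Every integer divides $\infty$, so families of aperiodic relations are admissible. A \textbf{free product of copies of the $\SS_i$} is a relation $\mathop{*}_{i\in I}\SS_i'$ with each $\SS'_i$ orbit equivalent to $\SS_i$.

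\begin{theorem}\label{th:chain}
For every admissible family $(\SS_i)_{i\in I}$ there is a strictly increasing family $(\RR'_t)_{t\in(0,1]}$ of ergodic relations, with $\RR'_t=\bigcup_{s<t}\RR'_s$, such that:
\begin{enumerate}
\item each $\RR'_t$ is a free product of copies of the $\SS_i$;
\item each $\RR'_t$ has relative property (T);
\item each class of von Neumann stable equivalence contains $\RR'_t$ for at most countably many $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:out}
For every admissible family $(\SS_i)_{i\in I}$ there is a family $(\RR_t)_{t\in[0,1]}$ of ergodic relations with the properties 1, 2, 3 above, such that $\Out(\RR_t)=\FFF(\RR_t)=\{1\}$ for all $t$ outside a meager set.
\end{theorem}

These contain Theorems 1.5 and 1.9 of \cite{Gab08}. The triviality of $\FFF(\RR_t)$ needs no assumption on cost or $L^2$-Betti numbers. For infinite groups, Popa and Vaes have pointed out that the method of \cite{Gab08} also gives this \cite[\S3]{PV10b}.

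The main new point is in Section~\ref{sec:out}. We add to a fixed rigid relation the edges $(y,\varphi y)$ for $y\leq t$ and $(y,\psi y)$ for $y>t$, where $y$ ranges over a copy of $[0,1]$. The pair $(y,\varphi y)$ becomes related exactly at time $t=y$. A map that respects the relations for a dense set of times must therefore send $y$ into its own class. Relative property (T) serves only to produce one such map from many automorphisms.

Several other ideas are borrowed, and are proved here in the form that we need. Hiding a rigid free group action between two relations is the replacement trick of \cite[Lem.~2.2]{Gab08}, related to \cite[Prop.~7.4]{IPP08}. We carry it out by inducing from a free subgroup of finite index, as in \cite[Cor.~7]{GP05}. Mixing two treeings $\varphi,\psi$ also comes from \cite{Gab08}, and the chain in Theorem~\ref{th:chain} is that of \cite[Prop.~1]{GP05}. The separability argument goes back to Connes \cite{Con80} and Popa, and is used in \cite{GP05}, \cite{PV10a}, \cite{Gab08}. The general position lemma is due to T\"ornquist \cite{Tor06} and Ioana--Peterson--Popa \cite{IPP08}. We obtain it from a single random tree automorphism, in the spirit of \cite{Abe05}, \cite{AV05}.

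Besides the basic theory of \cite{FM77}, we use the following classical theorem of Kazhdan and Margulis (see \cite{Mar82} and \cite[p.~62]{Bur91}):
\begin{center}
\emph{if $L$ has finite index in $\SL(2,\Z)$, the pair $(\Z^2\rtimes L,\Z^2)$ has relative property (T).}
\end{center}

\section{Proofs}

\textbf{Notation}

\begin{itemize}
\item Null sets are neglected. For $Y\subset X$, $\Aut(Y)$ is the group of measure preserving automorphisms of $Y$ and $\RR|Y$ is the restriction of $\RR$. A relation on $Y$ is viewed as a relation on $X$ that is trivial outside $Y$.

\item $[x]_\RR$ is the class of $x$, and $\langle\cdots\rangle$ is the relation generated by the listed relations and maps.

\item Relations $\RR_i$ are \textbf{freely independent} \cite{Gab00} if there is no cyclic sequence $(x_j)_{j\in\Z/n\Z}$, $n\geq 2$, with $x_j\neq x_{j+1}$, $(x_j,x_{j+1})\in\RR_{i_j}$ and $i_j\neq i_{j+1}$. The relation they generate is then written $\mathop{*}_i\RR_i$. As for groups, reduced paths are unique, and the factors of a free product may be regrouped or decomposed further.

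\item For a relation $\QQ$ and $g\in\Aut(Y)$, the multigraph $\GG(\QQ;g)$ has the $\QQ$-classes as vertices and, for each $y\in Y$, one edge with \textbf{label} $y$ going from $[y]_\QQ$ to $[gy]_\QQ$. We call $g$ \textbf{free over $\QQ$} if this is a forest. Equivalently, $g$ is aperiodic and $\langle g\rangle$ is freely independent from $\QQ$.
\end{itemize}

\begin{lemma}[General position]\label{lem:gp}
Let $\QQ$ be a relation on $X$ and let $Y\subset X$ have positive measure.
\begin{itemize}
\item[(a)] Some $g\in\Aut(Y)$ is free over $\QQ$.
\item[(b)] Every relation $\WW$ on $Y$ has a conjugate $g\WW g^{-1}$, $g\in\Aut(Y)$, that is freely independent from $\QQ$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $\QQ$ by $\QQ|Y$, we may assume that $X=Y=\{0,1\}^{\mathbb N}$ with the uniform measure, and that $\QQ$ is the orbit relation of a countable group $\Sigma$. Let $K\subset\Aut(Y)$ be the compact group of automorphisms of the rooted binary tree. For a cylinder $C$, the subgroup $K_C$ of elements supported in $C$ is closed and transitive on $C$. We show that Haar-almost every $g\in K$ works.

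A cycle in $\GG(\QQ;g)$ can be run so that its last edge is crossed positively. It is then described by a point $x=x_1$, signs $\epsilon_1,\dots,\epsilon_{n-1}$ and elements $\gamma_1,\dots,\gamma_{n-1}\in\Sigma$, through $x_{j+1}=\gamma_jg^{\epsilon_j}x_j$. For $j<n$ the label $y_j$ of the $j$-th edge is $x_j$ if $\epsilon_j=1$, and $g^{-1}x_j$ if $\epsilon_j=-1$. The last label is $x_n$. The labels are distinct and the path closes up, so for some cylinder $C$
\begin{equation}\label{eq:cycle}
y_1,\dots,y_{n-1}\notin C,\qquad x_n\in C,\qquad gx_n\in[x]_\QQ .
\end{equation}
Fix $x$, $n$, the $\epsilon_j$, the $\gamma_j$ and $C$, and let $B$ be the set of $g\in K$ that satisfy (\ref{eq:cycle}). If $g\in B$ and $k\in K_C$, then $gk$ agrees with $g$ at $y_1,\dots,y_{n-1}$, so it produces the same points $x_1,\dots,x_n$. Hence $gk\in B$ only if $kx_n$ lies in the countable set $g^{-1}[x]_\QQ$. For Haar-random $k\in K_C$ the point $kx_n$ is uniform in $C$. Thus $B$ meets each coset $gK_C$ in a null set, and $B$ is null.

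For a given $x$ there are countably many choices of the other data. By Fubini's theorem, for almost every $g$ the starting points $x$ of cycles form a null set. Discard its $\langle\QQ,g\rangle$-saturation.

(b) Take $g$ free over $\langle\QQ,\WW\rangle$. Suppose $(x_j)$ is a cyclic sequence whose steps alternate between $\QQ$ and $g\WW g^{-1}$, with $x_j\neq x_{j+1}$. Consider the edges of $\GG(\langle\QQ,\WW\rangle;g)$ labelled $g^{-1}x_j$. Consecutive ones are distinct, and share alternately their head and their tail. They form a closed walk without backtracking, which is impossible in a forest.
\end{proof}

We now build a rigid relation that is one generator short of being a free product of copies of the $\SS_i$.

\begin{proposition}\label{prop:Q}
Let $(\SS_i)_{i\in I}$ be admissible. There are an ergodic relation $\QQ$ on $X$ and a subset $Y$ of positive measure with the following properties.
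\begin{itemize}
\item[(a)] If $g\in\Aut(Y)$ is free over $\QQ$, then $\QQ*\langle g\rangle$ is a free product of copies of the $\SS_i$.
\item[(b)] There are a countable group $G$, a subgroup $H$, and a homomorphism $\gamma\mapsto u_\gamma$ from $G$ to the unitaries of $M(\QQ)$ such that $(u_h)_{h\in H}$ generates $A$. Moreover, there are a finite set $J\subset G$ containing $1$ and a constant $c>0$ such that, in every unitary representation of $G$, the projection $P$ onto the $H$-fixed vectors satisfies
\begin{equation}\label{eq:kazhdan}
\|\xi-P\xi\|\leq c\,\max_{\gamma\in J}\|\gamma\cdot\xi-\xi\|\qquad\text{for all }\xi .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
If $|I|\geq3$, apply Lemma~\ref{lem:gp}(b) repeatedly to form a free product of copies of all the $\SS_i$ but one. It is aperiodic, so we may use it as a single factor with $p=3$. We can therefore assume $I=\{1,2\}$.

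Put $C_i=\Z/p_i\Z$ and $\Lambda=C_1*C_2$. The kernel of $\Lambda\to C_1\times C_2$ is free of rank $(p_1-1)(p_2-1)\geq2$. A subgroup $F$ of index two in this kernel is free of rank $r\geq3$. Since $F$ is torsion-free, $C_i$ acts freely on the finite set $\Omega=\Lambda/F$. Let $\Omega_i$ be a fundamental domain for this action.

The group $\SL(2,\Z)$ has a free subgroup of rank $2$ and finite index, hence a free subgroup $L$ of rank $r-1$ and finite index. The action of $L$ on $\T^2$ is essentially free and ergodic. Take
\[
X=\T^2\times\Omega,\qquad Y=\T^2\times\{F\}\simeq\T^2,\qquad D_i=\T^2\times\Omega_i ,
\]
and let $\TT$ relate two points of $X$ when their first coordinates are in the same $L$-orbit.

Each $\SS_i$ contains the orbit relation of a free $C_i$-action. Indeed, take a maximal Borel family of disjoint $p_i$-element subsets of classes \cite[Lem.~7.3]{KM04}. It misses fewer than $p_i$ points of each class, hence no point of a finite class and only a null set in the infinite classes. Let $C_i$ permute each subset cyclically. Restrict $\SS_i$ to a fundamental domain of this action, and transport the restriction to a relation $\WW_i$ on $D_i$ by a measure preserving isomorphism. By Lemma~\ref{lem:gp}(b), the two isomorphisms can be chosen so that $\TT,\WW_1,\WW_2$ are freely independent. Set
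\[
\QQ=\TT*\WW_1*\WW_2 .
\]
It is ergodic because $\TT$ is.

(a) A basis of $L$ together with $g$ defines a free action $\beta$ of $F$ on $Y\simeq\T^2$. Induce it to $\Lambda$: with coset representatives $s:\Omega\to\Lambda$, put
\[
\lambda\cdot(z,\omega)=\bigl(\beta(s(\lambda\omega)^{-1}\lambda s(\omega))z,\ \lambda\omega\bigr).
\]
This action is free, and two points are in the same orbit exactly when their first coordinates are in the same $\beta$-orbit. Hence $\TT*\langle g\rangle=\CC_1*\CC_2$, where $\CC_i$ is the orbit relation of $C_i$.

Whatever $g$ is, $D_i$ is a fundamental domain for $C_i$. So $\CC_i$ and $\WW_i$ are freely independent. Also, the isomorphism used to define $\WW_i$ extends $C_i$-equivariantly to an orbit equivalence from $\SS_i$ to $\CC_i*\WW_i$. Regrouping the factors gives
\[
\QQ*\langle g\rangle=(\TT*\langle g\rangle)*\WW_1*\WW_2=(\CC_1*\WW_1)*(\CC_2*\WW_2).
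\]

(b) Identify $\Omega$ with a finite cyclic group, so that $X$ is a compact abelian group. Its dual $H=\Z^2\times\widehat\Omega$ is a group of unitaries generating $A$. The group $L$ acts on the first coordinate of $X$, by automorphisms that lie in the full group of $\QQ$. This gives a homomorphism from
\[
G=H\rtimes L=(\Z^2\rtimes L)\times\widehat\Omega
\]
to the unitaries of $M(\QQ)$. By the Kazhdan--Margulis theorem, and since $\widehat\Omega$ is finite, the pair $(G,H)$ has relative property (T). So there are $J$ and $c$ such that $\|\eta\|\leq c\max_{\gamma\in J}\|\gamma\cdot\eta-\eta\|$ for every vector $\eta$ of a representation without non-zero $H$-fixed vectors. As $H$ is normal, $P$ commutes with $G$, and we apply this to $\eta=\xi-P\xi$.
\end{proof}

We fix these data for the rest of the paper.

\begin{lemma}[Separability]\label{lem:sep}
Let $N$ be a von Neumann algebra with separable predual and a faithful normal semifinite trace. Let $\theta_t:M(\QQ)\to N$, $t\in T$, be normal $*$-homomorphisms such that each $e_t=\theta_t(1)$ is non-zero and of finite trace. Then $T$ can be cut into countably many pieces so that, whenever $s,t$ are in the same piece, some $\xi\in e_sL^2(N)e_t$ satisfies
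\[
\|\xi-e_s\|_2<\tfrac12\|e_s\|_2\qquad\text{and}\qquad\theta_s(a)\xi=\xi\theta_t(a)\quad\text{for all }a\in A .
\]
\end{lemma}

\begin{proof}
Put $d(s,t)=\max_{\gamma\in J}\|\theta_s(u_\gamma)-\theta_t(u_\gamma)\|_2$. Since $L^2(N)$ is separable, each set $\{t:\|e_t\|_2\geq1/n\}$ is a countable union of pieces on which $(c+1)d<1/(2n)$. Take $s,t$ in one piece, and let $G$ act on $e_sL^2(N)e_t$ by $\gamma\cdot\eta=\theta_s(u_\gamma)\eta\,\theta_t(u_\gamma)^*$. For $\gamma\in J$,
\[
\|\gamma\cdot(e_se_t)-e_se_t\|_2=\|e_s(\theta_s(u_\gamma)-\theta_t(u_\gamma))e_t\|_2\leq d(s,t).
\]
Also $\|e_se_t-e_s\|_2\leq d(s,t)$, because $1\in J$. By (\ref{eq:kazhdan}), the vector $\xi=P(e_se_t)$ is within $(c+1)d(s,t)$ of $e_s$. It intertwines $\theta_s$ and $\theta_t$ on the $u_h$, $h\in H$, hence on $A$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Every relation $\RR\supset\QQ$ is ergodic and has relative property (T). A class of von Neumann stable equivalence contains at most countably many such relations.
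\end{corollary}

\begin{proof}
Ergodicity is inherited from $\QQ$. The group $G$ acts on any $M(\RR)$-bimodule by $\xi\mapsto u_\gamma\xi u_\gamma^*$, and the $H$-fixed vectors commute with $A$. So (\ref{eq:kazhdan}) gives Definition~\ref{def:T}, with $\mathcal J=\{u_\gamma:\gamma\in J\}$ and $\delta=\epsilon/c$.

Suppose that uncountably many distinct relations $\RR_t\supset\QQ$ are von Neumann stably equivalent. We then have isomorphisms $\theta_t:M(\RR_t)\to e_tNe_t$ onto finite corners of a single II$_\infty$ factor $N$ with separable predual. Lemma~\ref{lem:sep} and polar decomposition give $s\neq t$ and a non-zero partial isometry $v\in e_sNe_t$ with $\theta_s(a)v=v\theta_t(a)$ for all $a\in A$.

Since $A$ is maximal abelian in $M(\RR_s)$ and in $M(\RR_t)$, we have $vv^*=\theta_s(q)$ and $v^*v=\theta_t(q')$ for projections $q,q'\in A$. From $v=\theta_s(q)v=v\theta_t(q)$ we get $q'\leq q$, and symmetrically $q\leq q'$. Write $q=1_Z$. The map $x\mapsto\theta_s^{-1}(v\theta_t(x)v^*)$ is an isomorphism $M(\RR_t|Z)\to M(\RR_s|Z)$ that is the identity on $L^\infty(Z)$. The normalizer of $L^\infty(Z)$ determines the relation \cite{FM77}, so $\RR_s|Z=\RR_t|Z$. But $Z$ meets almost every $\QQ$-class and $\QQ\subset\RR_s\cap\RR_t$. Hence $\RR_s=\RR_t$, a contradiction.
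\end{proof}

\subsection{Proof of Theorem~\ref{th:chain}}

Identify $Y$ with $\{0,1\}^{\mathbb Q\cap(0,1)}$. For $t\in(0,1]$, let $\EE_t$ relate two points that differ in finitely many coordinates, all of index $<t$. By Lemma~\ref{lem:gp}(b), we may choose the identification so that $\EE_1$ is freely independent from $\QQ$. Put $\RR'_t=\QQ*\EE_t$.

We have $\RR'_t=\bigcup_{s<t}\RR'_s$, and the family is strictly increasing because $\RR'_t\cap\EE_1=\EE_t$. The odometer on the coordinates of index $<t$ is aperiodic and generates $\EE_t$, so it is free over $\QQ$. Proposition~\ref{prop:Q}(a) gives 1, and Corollary~\ref{cor:rigid} gives ergodicity, 2 and 3.\qed

\subsection{Proof of Theorem~\ref{th:out}}\label{sec:out}

Identify $Y$, with its normalized measure, with $[0,1]$. By Lemma~\ref{lem:gp}(a), choose $\varphi\in\Aut(Y)$ free over $\QQ$, and then $\psi\in\Aut(Y)$ free over $\langle\QQ,\varphi\rangle$. The edges of $\GG(\QQ;\varphi)$ and of $\GG(\QQ;\psi)$ together form a forest $\GG$. Let $\GG_t$ consist of the $\varphi$-edges with label $\leq t$ and the $\psi$-edges with label $>t$, and put
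\[
\RR_t=\bigl\langle\,\QQ,\ \varphi|[0,t],\ \psi|(t,1]\,\bigr\rangle\ \subset\ \overline\RR=\langle\QQ,\varphi,\psi\rangle .
\]
A pair $(x,x')\in\overline\RR$ belongs to $\RR_t$ if and only if the unique geodesic of $\GG$ from $[x]_\QQ$ to $[x']_\QQ$ lies in $\GG_t$. Each edge belongs to $\GG_t$ for an interval of values of $t$. Therefore
\begin{align}
&\RR_s\cap\RR_t\subset\RR_r &&\text{for }s\leq r\leq t,\label{eq:convex}\\
&(y,\varphi y)\in\RR_t\iff y\leq t &&\text{for }y\in Y.\label{eq:time}
\end{align}

Since $\QQ$ is ergodic, there are partial isomorphisms with graphs in $\QQ$ that send $\varphi([0,t])$ onto $[0,t]$ and $\psi((t,1])$ onto $(t,1]$. Composing them with $\varphi|[0,t]$ and $\psi|(t,1]$, we get $g_t\in\Aut(Y)$ with $\GG(\QQ;g_t)=\GG_t$. Thus $g_t$ is free over $\QQ$ and $\RR_t=\QQ*\langle g_t\rangle$. The $\RR_t$ are distinct by (\ref{eq:time}). Ergodicity and the properties 1, 2, 3 now follow from Proposition~\ref{prop:Q}(a) and Corollary~\ref{cor:rigid}.

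Let $B$ be the set of $t$ for which there are a set $Z_t$ of positive measure and an orbit equivalence $\Delta_t:X\to Z_t$ from $\RR_t$ to $\RR_t|Z_t$ whose graph is not contained in $\RR_t$. An injection with graph in $\RR_t$ preserves $\mu$, so $\Out(\RR_t)=\FFF(\RR_t)=\{1\}$ for $t\notin B$. Assume, for a contradiction, that $B$ is not meager.

\medskip
\noindent\textbf{Step 1.} \emph{There are $s<t$ and a countable dense subset $D$ of $[s,t]$, with $s,t\in D\subset B$, such that $\mu\{\Delta_r=\Delta_{r'}\}>3/4$ for all $r,r'\in D$.}

For $r\in B$, the map $\Delta_r$ induces an embedding $\theta_r:M(\QQ)\to M(\overline\RR)$, with $e_r=1_{Z_r}$ and $\theta_r(a)=a\circ\Delta_r^{-1}$ on $Z_r$ for $a\in A$. Cut $B$ into pieces by Lemma~\ref{lem:sep}. For $r,r'$ in the same piece, let $f$ be the orthogonal projection onto $L^2(X)$ of the vector $\xi$ given by the lemma. This projection is $A$-bimodular, so $f$ is supported in $Z_r\cap Z_{r'}$ and
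\[
(a\circ\Delta_r^{-1})f=(a\circ\Delta_{r'}^{-1})f\quad(a\in A),\qquad\|f-1_{Z_r}\|_2^2<\tfrac14\mu(Z_r).
\]
Hence $\Delta_r^{-1}=\Delta_{r'}^{-1}$ on $\{f\neq0\}$, and this set fills more than three quarters of $Z_r$. Since $\Delta_r$ sends $\mu$ to the normalized measure on $Z_r$, we get $\mu\{\Delta_r=\Delta_{r'}\}>3/4$. Finally, $B$ is not meager, so one of the pieces is dense in some interval. Choose $s$, $t$ and $D$ in that piece.

\medskip
Only countably many maps are involved from now on, so we discard a null set and argue pointwise.

\medskip
\noindent\textbf{Step 2.} \emph{There is a single map $\Delta:X\to X$ such that $(\Delta x,\Delta_rx)\in\RR_r$ for all $x\in X$ and all $r\in D$.}

For $r\in D$, the set $U_r=\{\Delta_s=\Delta_r=\Delta_t\}$ has positive measure, so it meets every $\QQ$-class. Given $x$, pick $w\in U_t\cap[x]_\QQ$ and put $\Delta x=\Delta_tw$. (We will not need $\Delta$ to be measurable.) For $r\in D$, pick $w'\in U_r\cap[x]_\QQ$. Then
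\[
(\Delta x,\Delta_rw')=(\Delta_sw,\Delta_sw')=(\Delta_tw,\Delta_tw').
\]
This pair lies in $\RR_s\cap\RR_t$, hence in $\RR_r$ by (\ref{eq:convex}). Since also $(\Delta_rw',\Delta_rx)\in\RR_r$, the claim follows.

\medskip
\noindent\textbf{Step 3.} \emph{The graph of $\Delta_t$ is contained in $\RR_t$.}

Let $y\in(s,t)\subset Y$. By Step 2 and (\ref{eq:time}), for all $r\in D$,
\[
(\Delta y,\Delta\varphi y)\in\RR_r\iff(\Delta_ry,\Delta_r\varphi y)\in\RR_r\iff(y,\varphi y)\in\RR_r\iff y\leq r .
\]
In particular the geodesic from $[\Delta y]_\QQ$ to $[\Delta\varphi y]_\QQ$ lies in $\GG_t$ and not in $\GG_s$. Its $\psi$-edges have labels $>t$, so they belong to $\GG_r$ for every $r\in D$. It must then contain some $\varphi$-edges; let $m$ be the largest of their labels. The equivalence above now reads
\[
m\leq r\iff y\leq r\qquad(r\in D),
\]
and the density of $D$ forces $m=y$. So the geodesic passes through the vertex $[y]_\QQ$, and $(y,\Delta y)\in\RR_t$. By Step 2, $(y,\Delta_ty)\in\RR_t$.

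The set $\{x:(x,\Delta_tx)\in\RR_t\}$ is $\RR_t$-invariant, and we have just shown that it has positive measure. By ergodicity it is conull. This contradicts the choice of $\Delta_t$, so $B$ is meager.\qed

\paragraph{Proof of Theorem~\ref{th:groups}}
The orbit relations $\SS_i$ of the $\sigma_i$ form an admissible family: take $p_i=|\Gamma_i|$ if $\Gamma_i$ is finite, and $p_i=3$ otherwise. Theorem~\ref{th:out} gives relations $\RR_t=\mathop{*}_i\SS_{i,t}$. Transport $\sigma_i$ by an orbit equivalence from $\SS_i$ to $\SS_{i,t}$. The resulting actions of the $\Gamma_i$ define an action $\alpha_t$ of $\Gamma$ with orbit relation $\RR_t$, and $\alpha_t$ is free because the $\SS_{i,t}$ are freely independent.

A comeager subset of $[0,1]$ has the cardinality of the continuum. By property 3, the parameters $t$ with $\Out(\RR_t)=\FFF(\RR_t)=\{1\}$ therefore represent continuum many classes of von Neumann stable equivalence. Keep one parameter in each class.\qed

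\end{document}
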